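\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Sl}{Corollary}[section]
\newtheorem{Zam}{Remark}[section]
\newtheorem{Hyp}{Conjecture}[section]
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\cn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ent}{Ent}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}
\renewcommand{\partname}{Chapter}

\begin{document}
\title{Continuants over a finite alphabet in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hensley predicted that the denominators of continued fractions over a finite
alphabet fill the integers once the associated Cantor set has dimension
$\delta>1/2$. The published results of Bourgain--Kontorovich type need
$\delta>0.77$ and allow exceptions. We prove, for every alphabet with
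$\delta>1/2$, that \emph{every} interval $[N,N+N^{\theta}]$ with
$\theta>(2-\delta)/(2+\delta)$ and $N$ large contains denominators, and that
the corresponding fractions number at least the expected order of magnitude.
One may take $\theta=0.581$ for the alphabet $\{1,2\}$ and $\theta=0.411$ for
$\{1,\dots,5\}$. The main step is an optimal equidistribution theorem for the
numbers $q_n+\alpha q_{n-1}$, where $\alpha$ is a typical point of the Cantor
set.

Bibliography: 17 titles.
\end{abstract}
\tableofcontents

\part{\large Introduction}

\section{Historical background}
Fix a finite alphabet $\A\subset\mathbb N$ with $|\A|\ge2$, and put
$A=\max\A$. For a word $u=(a_1,\dots,a_n)$ over $\A$ let
\[
[u]=\cfrac1{a_1+\cfrac1{\ddots+\cfrac1{a_n}}},
\]
and let $\cn u$, the \emph{continuant} of $u$, be the denominator of this
fraction. Let $\D_\A$ be the set of all such continuants. Let $E$ be the set of
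infinite continued fractions over $\A$, and let $\delta$ be its Hausdorff
dimension. The counting function
\[
F(y)=\#\{u:\ \cn u\le y\}
\]
has order $y^{2\delta}$, so words outnumber integers when $\delta>1/2$.

\begin{Hyp}[Zaremba \cite{Za}]
For $\A=\{1,\dots,5\}$ one has $\D_\A=\mathbb N$.
\end{Hyp}
\begin{Hyp}[Hensley \cite{He}, as corrected in \cite{BK}]\label{hen}
If $\delta>1/2$, then $\D_\A$ contains every large integer that is not excluded
by a congruence condition.
\end{Hyp}

Bourgain and Kontorovich \cite{BK} showed by the circle method that $\D_\A$ has
density one for $\A=\{1,\dots,50\}$. Frolenkov and Kan \cite{FK} obtained
positive proportion for $\delta>0.8849\dots$, which covers $\{1,\dots,7\}$.
Huang \cite{Hu} reached density one for $\{1,\dots,5\}$, and Kan \cite{Ka}
reached positive proportion for $\{1,\dots,4\}$. All these results need
$\delta>0.77$, and they say nothing about a prescribed integer. The recent
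preprints of Shkredov \cite{Sh} and Zhang \cite{Zh} state that
$\D_{\{1,\dots,A\}}=\mathbb N$ for a very large absolute constant $A$. They do
not apply to small alphabets, and we do not use them.

Little is known, for a general alphabet in Hensley's range, about how close
$\D_\A$ comes to a prescribed integer. Counting with a power saving, as in
Magee, Oh and Winter \cite{MOW}, resolves intervals of length $N^{1-c}$ with a
small unspecified $c>0$. On the congruence side, Moshchevitin and Shkredov
\cite{MS} proved that every prime $p$ divides an element of $\D_{\{1,2\}}$ of
size $p^{O(1)}$.

\section{Statement of the main results}
From now on $\delta>1/2$.

\begin{Th}\label{T1}
Let $\varepsilon>0$. For every sufficiently large $N$ and every $H$ with
\[
N^{\frac{2-\delta}{2+\delta}+\varepsilon}\le H\le N
\]
one has $F(N+H)-F(N)\gg HN^{2\delta-1}$. In particular, $(N,N+H]$ contains an
element of $\D_\A$.
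\end{Th}

\begin{Th}\label{T2}
There is a constant $c_\A>0$ such that, for every $\varepsilon>0$ and
$N^{\frac{1-\delta}{1+\delta}+\varepsilon}\le H\le N^{1-\varepsilon}$,
\[
\int_N^{2N}\bigl|F(y+H)-F(y)-2\delta c_\A Hy^{2\delta-1}\bigr|\,dy
=o(HN^{2\delta}).
\]
Thus the expected asymptotic formula holds in almost all intervals of length $H$.
\end{Th}

\begin{Zam}
The dimensions computed in \cite{Je} give the following admissible values of
$\log H/\log N$.
\begin{center}\upshape
\begin{tabular}{l|cccc}
$\A$&$\{1,2\}$&$\{1,2,3\}$&$\{1,\dots,4\}$&$\{1,\dots,5\}$\\\hline
$\delta$&$0.5312\dots$&$0.7056\dots$&$0.7889\dots$&$0.8368\dots$\\
every interval&$0.581$&$0.479$&$0.435$&$0.411$\\
almost every interval&$0.307$&$0.173$&$0.119$&$0.089$
\end{tabular}
\end{center}
Theorem \ref{T1} reaches intervals shorter than $\sqrt N$ as soon as
$\delta>2/3$.
\end{Zam}

Both theorems follow from a third one. Let $u^-$ be $u$ without its last letter,
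and for $\alpha\in[0,1]$ put
\[
\ell(u,\alpha)=\cn u+\alpha\cn{u^-},\qquad
F_\alpha(y)=\#\{u:\ \ell(u,\alpha)\le y\},
\]
so that $F=F_0$. For $\alpha\in E$ one has $F_\alpha(y)\sim c(\alpha)y^{2\delta}$
(Lemma \ref{lalley}). Let $\mu$ be the $\delta$-dimensional Hausdorff measure on
$E$, normalized to have mass one.

\begin{Th}\label{T3}
Fix $\varepsilon>0$ and $B\ge2$, and put
\[
e_X(\alpha)=\sup_\Delta\frac1{\Delta X^{2\delta}}\int_{X/B}^{BX}
\bigl|F_\alpha(y+\Delta)-F_\alpha(y)-2\delta c(\alpha)\Delta y^{2\delta-1}\bigr|\,dy,
\]
where the supremum is over $X^{1-2\delta+\varepsilon}\le\Delta\le X^{1-\varepsilon}$.
Then $\int e_X\,d\mu\to0$ as $X\to\infty$.
\end{Th}

\begin{Zam}
The exponent $1-2\delta$ cannot be lowered, because $X^{1-2\delta}$ is the mean
spacing of the numbers $\ell(u,\alpha)$. The choice $\Delta=1$ is available
throughout Hensley's range. So for typical $\alpha\in E$, almost every unit
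interval receives the expected number of values $\ell(u,\alpha)$.
\end{Zam}

\begin{Zam}
Conjecture \ref{hen} concerns unit intervals at the single point $\alpha=0$. We
do not prove it, even in the sense of positive proportion, and we do not prove
Zaremba's conjecture with the constant $5$. The loss incurred in passing to
$\alpha=0$ is explained in \S\ref{ideas}.
\end{Zam}

\section{Notation}
Constants implied by $\ll$, $\asymp$ and $O(\cdot)$ may depend on $\A$ and on
fixed parameters such as $B$ and $\varepsilon$. The reversal of a word $u$ is
$u^*$, and $uv$ denotes concatenation. For the empty word, $\cn u=1$ and
$\cn{u^-}=[u]=0$. We write $\log$ for the logarithm to base $2$, and
$\pi_y(z_1,z_2)=z_1+yz_2$. The Fourier transform of a measure is
$\hat\eta(\zeta)=\int e^{-2\pi i\zeta\cdot z}\,d\eta(z)$.

Shannon entropy is denoted by $\Ent$. For a random point $Z$ of $\mathbb R$ or
$\mathbb R^2$, or for its law, $\Ent_k(Z)$ is the entropy of
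$\lfloor2^kZ\rfloor$. Conditional entropies are denoted in the same way. If a
discrete variable is determined by another up to $O(1)$ choices, then its entropy
exceeds that of the other by at most $O(1)$. We use this without comment.

\part{\large The entropy of continuants}

\section{Continuants and the measure $\mu$}
Put $u\cdot\alpha=[a_1,\dots,a_{n-1},a_n+\alpha]$ and
$\xi(u)=\cn{u^-}/\cn u=[u^*]$. The following identities are classical:
\begin{equation}\label{id}
\cn{u^*}=\cn u,\qquad
\ell(uv,\alpha)=\ell(u,v\cdot\alpha)\,\ell(v,\alpha),\qquad
\cn{uv}=\ell(u,[v])\cn v .
\end{equation}
Also $\cn u\le\ell(u,\alpha)\le2\cn u$, and the map $\alpha\mapsto u\cdot\alpha$
has derivative $\pm\ell(u,\alpha)^{-2}$. Hence, for $\alpha,\beta\in[0,1]$,
\begin{equation}\label{close}
|u\cdot\alpha-u\cdot\beta|\le\cn u^{-2},\quad
|\xi(u\gamma)-\xi(\gamma)|\le\cn\gamma^{-2},\quad
\frac{\ell(u,\alpha)}{\ell(u,\beta)}=1+O(|\alpha-\beta|).
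\end{equation}
By the standard theory of conformal iterated function systems \cite{MU}, an
interval of length $r\le1$ centred in $E$ has $\mu$-measure $\asymp r^\delta$,
and
\begin{equation}\label{conf}
\mu(u\cdot S)=\int_S\ell(u,\alpha)^{-2\delta}\,d\mu(\alpha)\qquad(S\subset E).
\end{equation}
In particular, the cylinder $E_u=u\cdot E$ has measure $\asymp\cn u^{-2\delta}$.

For $X>1$, let $\Omega(X)$ be the set of words $u$ such that $\cn u\ge X$ and
every proper prefix of $u$ has continuant less than $X$. Such words satisfy
$\cn u<(A+1)X$. Let $\Omega^*(X)$ be the set of their reversals. A word with
continuant at least $X$ has exactly one prefix in $\Omega(X)$ and exactly one
suffix in $\Omega^*(X)$. Finally, put
\[
U(X,B)=\{u:\ X/B\le\cn u\le BX\}.
\]

\begin{Le}\label{basic}
\begin{enumerate}
\item[(i)] A finite or infinite word has $O(1)$ prefixes in $U(X,B)$. Moreover
$\#\Omega(X)\asymp X^{2\delta}$ and $\#U(X,B)\ll X^{2\delta}$.
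\item[(ii)] For large $X$, the set $U(X,B)$ is covered by $O(1)$ sets
$\Omega(X')$ with $X'\asymp X$.
\item[(iii)] If $J$ is an interval with $|J|\ge X^{-2}$, then
$\#\{\gamma\in\Omega^*(X):\xi(\gamma)\in J\}\ll(X^2|J|)^\delta$.
\item[(iv)] For $G\ge0$ one has
$\sum_{\gamma\in\Omega^*(X)}\int G(\gamma\cdot\alpha)\,d\mu(\alpha)\ll X^{2\delta}\int G\,d\mu$.
\end{enumerate}
\end{Le}
\begin{proof}
The continuants of successive prefixes at least double in two steps. So the
cylinders $E_u$ with $u\in U(X,B)$ have bounded overlap, while those with
$u\in\Omega(X)$ partition $E$. This gives (i), and with \eqref{conf} it gives
(iv). A word $u$ of length at least two lies in $\Omega(X')$ for all
$X'\in(\cn{u^-},\cn u]$, and $\cn u/\cn{u^-}\ge1+1/(A+1)$. This gives (ii). In
(iii), the cylinders $E_{\gamma^*}$ are disjoint and lie within $X^{-2}$ of $J$,
so it suffices to compare measures.
\end{proof}

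\begin{Le}\label{lalley}
There is a continuous function $c:E\to(0,\infty)$ such that
$F_\alpha(y)\sim c(\alpha)y^{2\delta}$ as $y\to\infty$, uniformly in
$\alpha\in E$.
\end{Le}
\begin{proof}
Identify $E$ with the full shift over $\A$, and let $f(\alpha)=-\ln\alpha$. This
is a positive H\"older function. If $u$ has length $n$, the $n$-th Birkhoff sum
of $f$ at $u\cdot\alpha$ equals $\ln\ell(u,\alpha)$. The assertion is therefore
Lalley's renewal theorem \cite[Theorem 1]{La}, provided that $f$ is not
cohomologous to a function with values in a discrete group $a\mathbb Z$.

Suppose that it is. Then
$\ln\ell(u,\alpha)\equiv h(\alpha)-h(u\cdot\alpha)\pmod a$ for some continuous
$h$. Fix $\alpha\ne\beta$ in $E$, and let $u^*$ run through longer and longer
prefixes of a point $\xi\in E$. In the limit,
\[
\ln\frac{1+\xi\alpha}{1+\xi\beta}\equiv h(\alpha)-h(\beta)\pmod a .
\]
This is impossible for all $\xi\in E$, since the left side is strictly monotone
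in $\xi$ and $E$ is uncountable.
\end{proof}

\section{The basic ideas of the method}\label{ideas}
By \eqref{id} and \eqref{close}, for any $\alpha\in E_w$ and $\alpha'\in E_{w^*}$,
\begin{equation}\label{window}
\cn{uwv^*}=\cn w\,\ell(u,[wv^*])\,\ell(v,[w^*])
=\cn w\,\ell(u,\alpha)\,\ell(v,\alpha')\bigl(1+O(\cn w^{-2})\bigr).
\end{equation}
Thus a fixed middle block $w$ makes the continuant almost multiplicative. Blocks
of ones serve this purpose in the ensembles of \cite{BK,FK}. Here $w$ will be
long and typical. If $\ell(u,\alpha)$ and $\ell(v,\alpha')$ each reach almost all
short intervals, then their product reaches all of them. Precision $1/K$ requires
$\cn w\ge\sqrt K$, and the letters of $w$ are then no longer free. This is why
Theorems \ref{T1} and \ref{T2} are weaker than Theorem \ref{T3}.

The number $\ell(u,\alpha)$ is a projection of the vector $(\cn u,\cn{u^-})$. At
a given scale, the last letters of $u$ locate this vector along a fibre of the
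projection, while the deep letters of $\alpha$ tilt the fibre. We feed the
Furstenberg set theorem of Ren and Wang \cite{RW} into the local entropy averages
of Hochman and Shmerkin \cite{HS}. The outcome is that the entropy deficit of
$\ell(u,\alpha)$ is almost subharmonic for a random walk in the plane of sizes
and scales (Lemma \ref{step}). The drift of this walk is parallel to the
mean-spacing line, so no exponent is lost.

Entropy determines a distribution only up to factors $X^{o(1)}$. In Chapter III
we remove these factors by a localized form of Falconer's Fourier argument
\cite{Fa}, which saves a power when $\delta>1/2$.

\section{An entropy inequality for projections}
Let $\rho=2^{-n}$. A nonempty family $P$ of dyadic $\rho$-squares, or of
$\rho$-separated points, is a \emph{$(\rho,t,C)$-set} if every ball of radius
$r\ge\rho$ meets at most $Cr^t\#P$ of its members. A \emph{$\rho$-tube of slope}
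$y\in[-1,1]$ is a set $\pi_y^{-1}(J)$, where $J$ is a dyadic interval of length
$\rho$.

\begin{Th}[Ren and Wang {\cite[Theorem 4.1]{RW}}]\label{rw}
Let $0<s\le1$, $0<t\le2$, $C\ge1$ and $\varepsilon>0$, and let $\rho$ be small
enough in terms of these. Let $P$ be a $(\rho,t,C)$-set of squares in $[0,1]^2$.
Let $\mathcal T$ be a family of $\rho$-tubes whose set of slopes is
$\rho$-separated. Suppose that, for each $p\in P$, the slopes of the tubes
meeting $p$ contain a $(\rho,s,C)$-set. Then
\[
\#\mathcal T\ge\rho^{-s-\min\{t,\,(s+t)/2,\,1\}+\varepsilon}.
\]
\end{Th}

Call $S\subset\mathbb R$ \emph{$(C,m)$-thin} if, whenever
$2^{-m}\le r\le R\le1$, the part of $S$ in any interval of length $R$ can be
covered by $C(R/r)^\delta$ intervals of length $r$. Call a probability measure
$\sigma$ on $[-1,1]$ \emph{$C$-regular} if its support is $(C,m)$-thin for all
$m$, and $\sigma(J)\le C|J|^\delta$ for all intervals $J$. Put
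\[
g(t)=\min\{t,\ (t+\delta)/2,\ 1\}.
\]
This function is concave, $g(0)=0$, and $g(1+\delta)=1$ because $\delta>1/2$.
Therefore
\begin{equation}\label{chord}
g(t)\ge\frac t{1+\delta}\qquad(0\le t\le1+\delta).
\end{equation}

\begin{Le}\label{frost}
Fix $t\in(0,2]$, $C$ and $\varepsilon$, and let $n$ be large. Let $\nu$ be a
probability measure on $[0,1]^2$ that gives mass at most $Cr^t$ to each dyadic
square of side $r\ge2^{-n}$. Suppose that the nonzero masses of the dyadic
$2^{-n}$-squares agree within a factor $2$. Then, for every $C$-regular $\sigma$,
\[
\int\Ent_n(\pi_y\nu)\,d\sigma(y)\ge(g(t)-3\varepsilon)n .
\]
\end{Le}
\begin{proof}
Write $g=g(t)$, and assume $g>2\varepsilon$, as we may. It suffices to show that
the set $S=\{y:\Ent_n(\pi_y\nu)\le(g-2\varepsilon)n\}$ has
$\sigma(S)<\varepsilon$. Otherwise $S\cap\operatorname{supp}\sigma$ contains a
$2^{-n}$-separated set $S'$ with $\#S'\asymp2^{\delta n}$.

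Let $\mathcal T$ consist of the $2^{-n}$-tubes with slope in $S'$ and with
$\nu$-mass at least $2^{-(g-\varepsilon)n}$. Then
$\#\mathcal T\ll2^{(\delta+g-\varepsilon)n}$. By Markov's inequality, for each
$y\in S'$ the tubes of $\mathcal T$ with slope $y$ carry mass at least
$1-(g-2\varepsilon)/(g-\varepsilon)\ge\varepsilon$.

Let $P$ be the family of $2^{-n}$-squares of positive mass that meet tubes of
$\mathcal T$ of at least $\frac\varepsilon2\#S'$ different slopes. By averaging,
$P$ carries mass at least $\varepsilon/2$. So $P$ is a $(2^{-n},t,O(1))$-set.
Since $S'$ is thin, the slopes belonging to each square of $P$ form a
$(2^{-n},\delta,O(1))$-set. Theorem \ref{rw} now gives
$\#\mathcal T\ge2^{(\delta+g-\varepsilon/2)n}$, a contradiction.
\end{proof}

The next inequality is linear, and it makes no non-concentration assumption on
$Z$. The decomposition into uniform pieces in its proof is a standard device; see
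for instance \cite{KS}.

\begin{Le}\label{proj}
Fix $C$ and $\varepsilon$, and let $m$ be large. Let $Z=(Z_1,Z_2)$ be a random
point of $[-C,C]^2$ such that $Z_2$ takes values in a $(C,m)$-thin set. Then, for
every $C$-regular $\sigma$,
\[
\int\Ent_m(\pi_yZ)\,d\sigma(y)\ge\frac{\Ent_m(Z)}{1+\delta}-\varepsilon m .
\]
\end{Le}
\begin{proof}
We choose a small $\kappa>0$, then a large integer $T$, and then let $m$ be
large. We prove the inequality with an error $O(\kappa m)$. At a cost of $O(T)$
we may assume that $T\mid m$, and that $Z$ lies in one unit square of the integer
grid.

\emph{Step 1: reduction to a uniform family.} Call a family $P$ of
$2^{-m}$-squares \emph{uniform} if, for each $j=0,T,2T,\dots,m$, all the
$2^{-j}$-squares that contain a member of $P$ contain equally many. We can
pigeonhole the number of children level by level, from the finest to the coarsest.
This shows that every family has a uniform subfamily of proportion at least
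$(O(T))^{-m/T}\ge2^{-\kappa m}$.

Discard the $2^{-m}$-squares of probability less than $2^{-3m}$. Sort the others
into $O(m)$ groups, in each of which the probabilities agree within a factor $2$.
From each group, remove such uniform subfamilies one after another until a
proportion less than $2^{-\kappa m}$ remains. This produces $O(m2^{2\kappa m})$
pieces, and leaves out probability $O(2^{-\kappa m})$. Conditioning on the piece
does not increase the left side of the inequality, and it lowers $\Ent_m(Z)$ by
$O(\kappa m)$. So we may assume that $Z$ is carried by one uniform family $P$,
with probabilities that agree within a factor $2$.

\emph{Step 2: choice of scales.} For $j=0,T,\dots,m$, let $2^{f(j)}$ be the
number of $2^{-j}$-squares containing members of $P$. Then $f(0)=0$ and
$f(m)\ge\Ent_m(Z)$. Thinness gives
\[
0\le f(j+T)-f(j)\le(1+\delta)T+O(1)\le(1+\delta+\kappa)T .
\]
Take the greatest convex minorant of $f$. For each $t\in\kappa\mathbb Z$, join
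together its linear pieces with slope in $[t,t+\kappa)$. This splits $[0,m]$ into
at most $3/\kappa$ intervals $[a,b]$, and $f$ agrees with the minorant at their
endpoints. On each of them $0\le t\le1+\delta+\kappa$, and
\begin{equation}\label{slope}
f(j)-f(a)\ge t(j-a)\quad(a\le j\le b),\qquad f(b)-f(a)\le(t+\kappa)(b-a).
\end{equation}
The intervals with $t=0$ or with $b-a<\kappa^2m$ contribute $O(\kappa m)$ to
$f(m)$. We ignore them.

\emph{Step 3: summation.} Let $[a,b]$ be one of the remaining intervals. Let $Q$
be the $2^{-a}$-square containing $Z$, and let $\nu_Q$ be the conditional law of
$Z$, rescaled to $[0,1]^2$. By uniformity and \eqref{slope}, $\nu_Q$ satisfies
the hypotheses of Lemma \ref{frost} with $n=b-a$ and a constant $O(2^{2T})$. The
square $Q$ determines $\lfloor2^a\pi_yZ\rfloor$ up to $O(1)$ choices, so
\[
\Ent_b(\pi_yZ)-\Ent_a(\pi_yZ)\ge\Ent_b(\pi_yZ\mid Q)-O(1)
\ge\mathbb E\,\Ent_{b-a}(\pi_y\nu_Q)-O(1).
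\]
By Lemma \ref{frost}, \eqref{chord} and \eqref{slope}, the $\sigma$-integral of
the right side is at least
\[
\frac{f(b)-f(a)}{1+\delta}-O(\kappa(b-a)).
\]
Summing over the intervals proves the lemma.
\end{proof}

\section{The entropy of $\ell(u,\alpha)$}
Choose a random point of $E$ according to $\mu$. For $x>0$, write it as
$u_x\cdot\alpha_x$ with $u_x\in\Omega(2^x)$ and $\alpha_x\in E$. By \eqref{conf},
the joint law of $(u_x,\alpha_x)$ is
\begin{equation}\label{law}
\ell(u,\alpha)^{-2\delta}\,d\mu(\alpha),\qquad u\in\Omega(2^x).
\end{equation}
Put $L_x=\log\ell(u_x,\alpha_x)=x+O(1)$. For integers $k\ge0$ define
\[
\varphi(x,k)=\Ent_k(L_x\mid\alpha_x),\qquad D(x,k)=k-\varphi(x,k)\le k .
\]

\begin{Le}\label{step}
Let $\varepsilon>0$, and let $m$ be large in terms of $\varepsilon$. Then for all
$x>m/2$ and $k\ge m$,
\[
D(x,k+m)\le\frac{\delta}{1+\delta}\,D(x,k)
+\frac1{1+\delta}\,D\Bigl(x-\frac m2,\,k+m\Bigr)+\varepsilon m .
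\]
\end{Le}
\begin{proof}
Write $u,\alpha,L$ for $u_x,\alpha_x,L_x$. Let $w$ be the prefix of $\alpha$ in
$\Omega(2^{k/2})$. Define $y\in[-1,1]$, $I\in\mathbb Z$, $Z_1\in[0,1)$ and $Z_2$
by
\[
\alpha=[w]+2^{-k}y,\qquad 2^k\log\ell(u,[w])=I+Z_1,\qquad
Z_2=\frac{\xi(u)}{(1+\xi(u)[w])\ln2}.
\]
The variables $I$ and $Z=(Z_1,Z_2)$ depend only on $u$ and $w$. Since $k\ge m$,
Taylor's formula gives
\begin{equation}\label{taylor}
2^kL=I+\pi_yZ+O(2^{-m}).
\end{equation}

\emph{Step 1: the projection inequality.} By \eqref{close}, $\xi(u)$ lies within
$\cn u^{-2}\le2^{-m}$ of $E$. So for fixed $w$ the values of $Z_2$ form an
$(O(1),m)$-thin set. The normalized restriction of $\mu$ to $E_w$, written in the
coordinate $y$, is an $O(1)$-regular measure $\sigma_w$.

The density \eqref{law} varies by a factor $1+O(2^{-k})$ as $\alpha$ runs over
$E_w$. Up to such a factor, therefore, the law of $y$ given $w$ is $\sigma_w$,
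and the law of $u$ given $\alpha$ is a law $p_w$ that depends only on $w$. Apply
Lemma \ref{proj} to $p_w$ conditioned on each value of $I$, and average. The
entropies $\Ent_m(\pi_yZ\mid I)$ and $\Ent_m(Z\mid I)$ are nonnegative, are
$O(m)$, and are concave in the law of $u$. So returning to the true laws costs
$O(m2^{-k})=O(1)$, and we obtain
\begin{equation}\label{s1}
\Ent_m(\pi_yZ\mid I,\alpha)\ge\frac{\Ent_m(Z\mid I,\alpha)}{1+\delta}
-\frac{\varepsilon m}2-O(1).
\end{equation}

\emph{Step 2: the left side of \eqref{s1}.} By \eqref{taylor}, $I$ and
$\lfloor2^kL\rfloor$ differ by $O(1)$. Likewise, the pair
$(I,\lfloor2^m\pi_yZ\rfloor)$ and the integer $\lfloor2^{k+m}L\rfloor$ determine
each other up to $O(1)$ choices. Hence
\begin{equation}\label{s2}
\Ent_m(\pi_yZ\mid I,\alpha)=\varphi(x,k+m)-\varphi(x,k)+O(1).
\end{equation}

\emph{Step 3: the right side of \eqref{s1}.} Put $x'=x-m/2$ and write
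$u=u_{x'}\gamma$. Then $\cn\gamma\asymp2^{m/2}$. Given $\alpha$, the integer
$\lfloor2^mZ_2\rfloor$ determines $\xi(u)$ to within $O(2^{-m})$, and hence also
$\xi(\gamma)$, by \eqref{close}. Now $\xi(\gamma)=[\gamma^*]$ is a fraction with
denominator $O(2^{m/2})$, and a fraction has at most two expansions. So $\gamma$
is determined up to $O(1)$ choices. Together with \eqref{taylor}, this gives
\[
\Ent_m(Z\mid I,\alpha)\ge\Ent(\gamma\mid\alpha)
+\Ent_{k+m}(L\mid\gamma,\alpha)-\varphi(x,k)-O(1).
\]

Given $\alpha$, each value of $u$ has probability $\asymp2^{-2\delta x}$, and
there are $O(2^{2\delta x'})$ possible words $u_{x'}$. So each value of $\gamma$
has probability $O(2^{-\delta m})$, and
$\Ent(\gamma\mid\alpha)\ge\delta m-O(1)$.

Next, $\alpha_{x'}=\gamma\cdot\alpha$ and $L=L_{x'}+\log\ell(\gamma,\alpha)$ by
\eqref{id}. Conditioning on $(\gamma,\alpha)$ is the same as conditioning on
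$(\gamma,\alpha_{x'})$, and $\gamma$ is one of $O(1)$ prefixes of $\alpha_{x'}$.
So $\Ent_{k+m}(L\mid\gamma,\alpha)\ge\varphi(x',k+m)-O(1)$. Altogether,
\begin{equation}\label{s3}
\Ent_m(Z\mid I,\alpha)\ge\delta m+\varphi(x',k+m)-\varphi(x,k)-O(1).
\end{equation}

For large $m$, the relations \eqref{s1}--\eqref{s3} give
\[
\varphi(x,k+m)\ge\frac{\delta(\varphi(x,k)+m)+\varphi(x',k+m)}{1+\delta}-\varepsilon m,
\]
which is the assertion.
\end{proof}

\begin{Th}\label{full}
As $x\to\infty$, one has $D(x,k)\le o(x)$ uniformly for $0\le k\le2\delta x$.
\end{Th}
\begin{proof}
Fix $\varepsilon$ and $m$ as in Lemma \ref{step}. Start a random walk at $(x,k)$.
At each step it lowers the second coordinate by $m$ with probability
$\delta/(1+\delta)$, and otherwise it lowers the first coordinate by $m/2$. Stop
the walk at the first point $(x',k')$ with $x'\le m/2$ or $k'<2m$. This takes at
most $2x/m+k/m\le4x/m$ steps. By Lemma \ref{step},
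\[
D(x,k)\le\mathbb E\,D(x',k')+4\varepsilon x\le\mathbb E\,k'+4\varepsilon x .
\]
Along the walk, the quantity $k-2\delta x$ changes by $-m$ with probability
$\delta/(1+\delta)$, and by $\delta m$ with probability $1/(1+\delta)$. It is
therefore a martingale, with increments at most $m$ in absolute value and a
nonpositive initial value. Hence
\[
\mathbb E\max(k'-2\delta x',0)\le m\sqrt{4x/m}.
\]
The stopping rule gives $k'\le2m+\max(k'-2\delta x',0)$. Thus
\[
D(x,k)\le2m+2\sqrt{mx}+4\varepsilon x,
\]
and $\varepsilon$ is arbitrary.
\end{proof}

\begin{Sl}\label{spread}
Fix $B$ and $\varepsilon>0$, and let $1\le K\le X^{2\delta}$. For each
$\beta\in E$, let $S_\beta$ be a union of at most $KX^{-\varepsilon}$ intervals of
length $X/K$, depending measurably on $\beta$. Then, uniformly in $K$ and in the
sets $S_\beta$,
\[
\int\#\{u\in U(X,B):\ \ell(u,\beta)\in S_\beta\}\,d\mu(\beta)=o(X^{2\delta}).
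\]
\end{Sl}
\begin{proof}
By Lemma \ref{basic}(ii) and \eqref{law}, it suffices to show, for $2^x\asymp X$,
that the event $\ell(u_x,\alpha_x)\in S_{\alpha_x}$ has probability $p=o(1)$. Let
$k=\lfloor\log K\rfloor\le2\delta x+O(1)$. Given $\alpha_x$, the integer
$\lfloor2^kL_x\rfloor$ takes $O(K)$ values in all, and $O(KX^{-\varepsilon})$
values on this event. So
\[
\varphi(x,k)\le k-p\varepsilon\log X+O(1).
\]
On the other hand, $\varphi$ is nondecreasing in $k$, so Theorem \ref{full} gives
$\varphi(x,k)\ge k-o(x)$.
\end{proof}

\part{\large Estimates of exponential sums and integrals}

\section{General estimates}
Let $\eta=\eta_{X,B}$ be the measure that gives mass $X^{-2\delta}$ to each word
$u\in U(X,B)$. We regard it as a measure on the plane by placing $u$ at the point
$(\cn u,\cn{u^-})/X$. It has bounded mass and bounded support. Put
$\nu_\alpha=\pi_\alpha\eta$, so that
\[
\hat\nu_\alpha(t)=\hat\eta(t,t\alpha)
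=X^{-2\delta}\sum_{u\in U(X,B)}e^{-2\pi it\,\ell(u,\alpha)/X}.
\]
Fix $\alpha_0\in E$. Call two points $z,z'$, or the corresponding words,
\emph{$(K,R)$-close} if
\[
|\pi_{\alpha_0}(z-z')|\le1/K,\qquad|z_2-z_2'|\le1/R .
\]

\begin{Le}\label{falc}
Let $0\le\eta'\le\eta$ and $1\le R\le K$. Let $\sigma$ be a probability measure on
$[\alpha_0-R/K,\alpha_0+R/K]$ that gives mass $O(R^{-\delta})$ to each interval
of length $1/K$. Then
\[
\int\!\!\int_{K\le|t|\le2K}|\hat\eta'(t,t\alpha)|^2\,dt\,d\sigma(\alpha)
\ll KR^{1-\delta}\,(\eta'\times\eta')\{(K,R)\text{-close pairs}\}.
\]
\end{Le}
\begin{proof}
Take a fixed Schwartz function $\chi$ equal to $1$ on the support of $\eta$. Then
$\hat\eta'=\hat\eta'*\hat\chi$, so $|\hat\eta'|^2\ll|\hat\eta'|^2*|\hat\chi|$.
The image of $dt\,d\sigma(\alpha)$ under $(t,\alpha)\mapsto\zeta=(t,t\alpha)$
gives mass $O(R^{-\delta})$ to each unit disc. It is supported where
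$|\zeta_1|\le2K$ and $|\zeta_2-\alpha_0\zeta_1|\le2R$. The left side is therefore
\[
\ll R^{-\delta}\int|\hat\eta'(\zeta)|^2\Bigl(1+\frac{|\zeta_1|}K\Bigr)^{-4}
\Bigl(1+\frac{|\zeta_2-\alpha_0\zeta_1|}R\Bigr)^{-4}d\zeta .
\]
The coordinates $(\zeta_1,\zeta_2-\alpha_0\zeta_1)$ are dual to
$(\pi_{\alpha_0}z,z_2)$. Tile the plane by $K\times R$ boxes in these
coordinates. Majorize each box by a translated product of two Fej\'er kernels,
whose Fourier transform is $O(KR)$ and is supported in
$[-1/K,1/K]\times[-1/R,1/R]$. The integral of $|\hat\eta'|^2$ over each box is
then $O(KR)$ times the mass of the close pairs. The weights are summable over the
boxes, and the lemma follows.
\end{proof}

Let $1<Y\le X/B$ and $K\ge1$. A \emph{$(Y,K)$-class} is the set of all
$u\in U(X,B)$ with a given suffix $\gamma\in\Omega^*(Y)$ and a given value of
$\lfloor K\ell(u,\alpha_0)/X\rfloor$. Put
\[
X'=X/Y,\qquad B'=2(A+1)B .
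\]

\begin{Le}\label{class}
\begin{enumerate}
\item[(i)] Let $1\le R\le K'\le K$ and $R\le Y^2$. The words that are
$(K',R)$-close to some word of a given class lie in
$O\bigl((K/K')(Y^2/R)^\delta\bigr)$ classes.
\item[(ii)] If $u_0\gamma$ runs through a class, then $u_0\in U(X',B')$, and
$\ell(u_0,\gamma\cdot\alpha_0)$ stays in an interval of length $X'/K$.
\end{enumerate}
\end{Le}
\begin{proof}
If $u$ and $u'$ are $(K',R)$-close, then $|\xi(u)-\xi(u')|\ll1/R$. By
\eqref{close} and Lemma \ref{basic}(iii), this leaves $O((Y^2/R)^\delta)$
possible suffixes. There are $O(K/K')$ possible integer parts. This proves (i).
Part (ii) follows from \eqref{id} and from $Y\le\cn\gamma<(A+1)Y$.
\end{proof}

\section{The case of low frequencies}
\begin{Le}\label{low}
There is $C_0\ge2$, depending only on $\delta$, such that for every fixed $B$ and
all $K\ge1$ and $X\ge K^{C_0}$,
\[
\mathcal E(X,K):=\int\!\!\int_{K\le|t|\le2K}|\hat\nu_\alpha(t)|^2\,dt\,d\mu(\alpha)
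\ll K^{1/2-\delta}.
\]
\end{Le}
\begin{proof}
Call $\theta$ \emph{admissible} if there is $C\ge2$ such that, for every $B$, one
has $\mathcal E(X,K)\ll_BK^\theta$ whenever $X\ge K^C$. Trivially $\theta=1$ is
admissible. We show that if $\theta>0$ is admissible, then so is
$\theta+1-2\delta$. After finitely many steps $\delta-1/2$ is admissible, and one
further step proves the lemma.

Let $X\ge K^{C+1}$. We may assume that $K\ge B^2$ and $K>1$. Put $Y=\sqrt K$, and
let $\nu'_\beta=\pi_\beta\eta_{X',B'}$. Define
\[
G(\beta)=(\nu'_\beta\times\nu'_\beta)\{(s,s'):\ |s-s'|\le1/K\}.
\]
By the Fej\'er kernel, $KG(\beta)\ll\int_{|t|\le K}|\hat\nu'_\beta(t)|^2dt$.
Since $X'\ge K^C$ and $\theta>0$, summation over dyadic ranges gives
$\int G\,d\mu\ll K^{\theta-1}$.

Apply Lemma \ref{falc} with $R=K$ and $\sigma=\mu$. By Lemma \ref{class}(i), each
class is close to $O(1)$ classes. By the Cauchy--Schwarz inequality and Lemma
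\ref{class}(ii),
\[
\mathcal E(X,K)\ll K^{2-\delta}\sum_{\text{classes }\mathcal C}\eta(\mathcal C)^2
\le K^{2-\delta}\,Y^{-4\delta}\sum_{\gamma\in\Omega^*(Y)}G(\gamma\cdot\alpha_0).
\]
This holds for every $\alpha_0\in E$. We integrate over $\alpha_0$ and use Lemma
\ref{basic}(iv), obtaining
\[
\mathcal E(X,K)\ll K^{2-\delta}\,Y^{-2\delta}K^{\theta-1}=K^{\theta+1-2\delta}.
\qedhere
\]
\end{proof}

\section{The case of high frequencies}
Fix a real even Schwartz function $\psi$ such that $\hat\psi=1$ on $[-1,1]$ and
$\hat\psi=0$ outside $[-2,2]$. Put $\psi_K(s)=K\psi(Ks)$.

\begin{Le}\label{high}
Fix $B$ and $\varepsilon>0$. Let $K_0$ and $K$ be powers of $2$ with
$X^\varepsilon\le K_0\le K\le X^{2\delta-\varepsilon}$. Then
\[
\int\|\nu_\alpha*(\psi_K-\psi_{K_0})\|_{L^1[0,B]}\,d\mu(\alpha)=o(1).
\]
\end{Le}
\begin{proof}
Let $Y$ be the largest power of $2$ not exceeding $X^{\varepsilon/2}$. By
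splitting the range into $O(1/\varepsilon)$ parts, we may assume that
$K\le K_0Y$. Put $K_*=K_0/Y$.

Choose $\alpha_0$ according to $\mu$, and let $w$ be its prefix in
$\Omega(\sqrt{K_*})$. Then choose $\alpha$ according to the normalized
restriction $\sigma$ of $\mu$ to $E_w$. The resulting law of $\alpha$ is again
$\mu$. Form the $(Y,K)$-classes with respect to $\alpha_0$, and call a class
$\mathcal C$ \emph{heavy} if
\[
\eta(\mathcal C)>Y^{\delta-1/2}\cdot\frac{Y^{-2\delta}}K .
\]
Write $\eta=\eta'+\eta''$, where $\eta''$ is the restriction of $\eta$ to the
heavy classes. This decomposition depends on $\alpha_0$ but not on $\alpha$.

\emph{The heavy part.} The words with a given suffix $\gamma$ have total mass
$O(Y^{-2\delta})$, so they form $O(KY^{1/2-\delta})$ heavy classes. A point
$\beta\in E$ has $O(1)$ representations $\beta=\gamma\cdot\alpha_0$ with
$\gamma\in\Omega^*(Y)$. For each of them, Lemma \ref{class}(ii) attaches an
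interval to every heavy class with suffix $\gamma$. Let $S_\beta$ be the union of
all these intervals. It consists of $O(KY^{1/2-\delta})$ intervals of length
$X'/K$, and $K\le X^{2\delta-\varepsilon}\le(X')^{2\delta}$. By Lemma
\ref{basic}(iv) and Corollary \ref{spread},
\[
\int\|\eta''\|\,d\mu(\alpha_0)\ll(X')^{-2\delta}
\int\#\{u_0\in U(X',B'):\ell(u_0,\beta)\in S_\beta\}\,d\mu(\beta)=o(1).
\]
Since $\|\psi_K-\psi_{K_0}\|_1\ll1$, the contribution of $\eta''$ is $o(1)$.

\emph{The light part.} The Fourier transform of $\psi_K-\psi_{K_0}$ is bounded
and is supported where $K_0\le|t|\le2K$. Let $K'\in[K_0,K]$ be a power of $2$,
and put $R=K'/K_*\in[Y,Y^2]$. The measure $\sigma$ is supported within
$1/K_*=R/K'$ of $\alpha_0$, and it gives mass $O(R^{-\delta})$ to intervals of
length $1/K'$. By Lemma \ref{class}(i), the words that are $(K',R)$-close to a
given word have $\eta'$-mass
\[
\ll\frac K{K'}\Bigl(\frac{Y^2}R\Bigr)^{\delta}\frac{Y^{\delta-1/2}\,Y^{-2\delta}}K
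=\frac{Y^{\delta-1/2}}{K'R^\delta}.
\]
Lemma \ref{falc} therefore gives
\[
\int\!\!\int_{K'\le|t|\le2K'}|\hat\eta'(t,t\alpha)|^2\,dt\,d\sigma(\alpha)
\ll Y^{\delta-1/2}R^{1-2\delta}.
\]
The sum of these bounds over $K'$ is $O(Y^{1/2-\delta})=o(1)$. By Plancherel's
theorem and the Cauchy--Schwarz inequality, the contribution of $\eta'$ is also
$o(1)$.
\end{proof}

\section{The proof of Theorem \ref{T3}}
We may assume that $\varepsilon$ is small. Take $\nu_\alpha=\pi_\alpha\eta_{X,8B}$.
This measure includes every word with $\ell(u,\alpha)/X\in[1/(4B),8B]$. Put
$J=[1/(2B),2B]$ and $p_\alpha(s)=2\delta c(\alpha)s^{2\delta-1}$. Let $K_0$ and
$K$ be the largest powers of $2$ not exceeding $X^{1/C_0}$ and
$X^{2\delta-\varepsilon/2}$ respectively. For a fixed power of two $T$, write
\[
\nu_\alpha*\psi_K-p_\alpha=\nu_\alpha*(\psi_K-\psi_{K_0})
+\nu_\alpha*(\psi_{K_0}-\psi_T)+(\nu_\alpha*\psi_T-p_\alpha).
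\]
We estimate the three terms in the norm $\int\|\cdot\|_{L^1(J)}\,d\mu(\alpha)$.

The first term is $o(1)$ by Lemma \ref{high}. The second is
$O(T^{1/4-\delta/2})$ by Lemma \ref{low} and Plancherel's theorem. By Lemma
\ref{lalley}, the restriction of $\nu_\alpha$ to $[1/(4B),8B]$ converges weakly to
$p_\alpha(s)\,ds$, so the third is $O(1/T)+o(1)$. Letting first $X\to\infty$ and
then $T\to\infty$, we get
\begin{equation}\label{smooth}
\int\|\nu_\alpha*\psi_K-p_\alpha\|_{L^1(J)}\,d\mu(\alpha)=o(1).
\end{equation}

Put $\lambda=\Delta/X$ and $b=\lambda^{-1}\mathbf 1_{[-\lambda,0)}$. The
substitution $y=Xs$ turns the quantity under the supremum in Theorem \ref{T3}
into $\|\nu_\alpha*b-p_\alpha\|_{L^1[1/B,B]}$. We have
\[
\|b-b*\psi_K\|_1\ll\frac1{K\lambda}\ll X^{-\varepsilon/2},
\]
and $p_\alpha*b=p_\alpha+O(\lambda)$ on $[1/B,B]$. Therefore
\[
e_X(\alpha)\le\|\nu_\alpha*\psi_K-p_\alpha\|_{L^1(J)}+O(X^{-\varepsilon/2}),
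\]
and \eqref{smooth} completes the proof. \qed

\section{The proofs of Theorems \ref{T1} and \ref{T2}}
\begin{proof}[Proof of Theorem \ref{T1}]
A longer interval can be subdivided, so it suffices to treat
$H=N^{\frac{2-\delta}{2+\delta}+\varepsilon}$ with $\varepsilon$ small. Let $C_1$
be a large constant, and put
\[
\lambda=\frac H{C_1N},\qquad W=\lambda^{-1/2},\qquad X=(N/W)^{1/2},\qquad B=2A+2 .
\]
Then $\lambda\asymp N^{-\frac{2\delta}{2+\delta}+\varepsilon}$ and
$X\asymp N^{\frac1{2+\delta}+\frac\varepsilon4}$. Hence Theorem \ref{T3} applies
with $\Delta=\lambda X$.

Let $c_1,c_2>0$ be small constants. Let $G_\alpha$ be the set of $s\in[1/B,B]$
for which
\begin{equation}\label{rich}
\#\{u:\ s<\ell(u,\alpha)/X\le s+\lambda\}\ge c_1\lambda X^{2\delta}.
\end{equation}
Call $\alpha$ \emph{good} if $[1/B,B]\setminus G_\alpha$ has measure at most
$c_2$. Since $c(\alpha)$ is bounded below, Theorem \ref{T3} shows that the points
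that are not good have $\mu$-measure $o(1)$. The cylinders $E_w$ and $E_{w^*}$,
for $w\in\Omega(W)$, have measure $\asymp W^{-2\delta}$ and bounded overlap. So
for $\gg W^{2\delta}$ words $w\in\Omega(W)$ there are good points $\alpha\in E_w$
and $\alpha'\in E_{w^*}$.

Fix such $w,\alpha,\alpha'$, and put
\[
\tau=\frac{N+H/2}{\cn wX^2}\in\Bigl[\frac1{A+1},\,2\Bigr].
\]
The map $s\mapsto\tau/s$ sends $[1,2]$ into $[1/B,B]$, and its derivative has
order one. If $c_2$ is small, the set
\[
G=\{s\in[1,2]:\ s\in G_\alpha,\ \tau/s\in G_{\alpha'}\}
\]
therefore has measure at least $1/2$. For $s\in G$, take any $u$ counted in
\eqref{rich} at $(\alpha,s)$, and any $v$ counted at $(\alpha',\tau/s)$. By
\eqref{window},
\[
\cn{uwv^*}=(N+H/2)(1+O(\lambda))\in(N,N+H],
\]
provided that $C_1$ is large.

A given pair $(u,v)$ arises for a set of $s$ of measure at most $\lambda$.
Integrating over $G$, we find
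$\gg\lambda^{-1}(\lambda X^{2\delta})^2=\lambda X^{4\delta}$ different pairs. By
Lemma \ref{basic}(i), each word arises from $O(1)$ triples $(u,w,v)$. Hence
\[
F(N+H)-F(N)\gg W^{2\delta}\lambda X^{4\delta}=\lambda N^{2\delta}\gg HN^{2\delta-1}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $W>1$, and choose a point $\alpha_w\in E_w$ for each $w\in\Omega^*(W)$. A word
with continuant at least $W$ has a unique representation $uw$ with
$w\in\Omega^*(W)$. By \eqref{id} and \eqref{close},
\begin{equation}\label{one}
\cn{uw}=\cn w\,\ell(u,\alpha_w)\bigl(1+O(W^{-2})\bigr).
\end{equation}
Put $c_W=\sum_wc(\alpha_w)\cn w^{-2\delta}\asymp1$. For fixed large $W$, Lemma
\ref{lalley} and \eqref{one} show that the upper and lower limits of
$F(y)y^{-2\delta}$ both equal $c_W+O(W^{-2})$. So $F(y)y^{-2\delta}$ has a limit
$c_\A>0$. Moreover $c_W\to c_\A$, however the points $\alpha_w$ are chosen.

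Now take $X=N^{1/(1+\delta)}$ and $W=X^\delta$. Then $N=XW$ and
\[
H/N\ge N^\varepsilon X^{-2\delta}=N^\varepsilon W^{-2}.
\]
Let $e_X$ be as in Theorem \ref{T3}, with $\varepsilon/2$ in place of
$\varepsilon$ and with $B=2A+2$. Choose $\alpha_w$ so that $e_X(\alpha_w)$ is at
most the mean of $e_X$ over $E_w$. The cylinders have bounded overlap, so
$\sum_we_X(\alpha_w)=o(W^{2\delta})$.

Let $r_w(y)=\#\{u:\ y<\cn{uw}\le y+H\}$. For $y\in[N,2N]$, the error in
\eqref{one} is $O(HN^{-\varepsilon})$. So $r_w(y)$ lies between the numbers of
values $\ell(u,\alpha_w)$ in two intervals of length $(1+o(1))H/\cn w$. Each of
these intervals is the translate by $y/\cn w$ of an interval independent of $y$.
By the definition of $e_X$,
\[
\int_N^{2N}\bigl|r_w(y)-2\delta c(\alpha_w)\cn w^{-2\delta}Hy^{2\delta-1}\bigr|\,dy
\ll\bigl(e_X(\alpha_w)+o(1)\bigr)HX^{2\delta},
\]
uniformly in $w$. It remains to sum over $w$ and to use $c_W\to c_\A$.
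\end{proof}

\begin{thebibliography}{99}
\bibitem{BK} J. Bourgain, A. Kontorovich, On Zaremba's conjecture,
\emph{Ann. of Math.} 180 (2014), 137--196.
\bibitem{Fa} K. J. Falconer, Hausdorff dimension and the exceptional set of
projections, \emph{Mathematika} 29 (1982), 109--115.
\bibitem{FK} D. A. Frolenkov, I. D. Kan, A reinforcement of the
Bourgain--Kontorovich's theorem, arXiv:1207.5168.
\bibitem{He} D. Hensley, A polynomial time algorithm for the Hausdorff dimension
of continued fraction Cantor sets, \emph{J. Number Theory} 58 (1996), 9--45.
\bibitem{HS} M. Hochman, P. Shmerkin, Local entropy averages and projections of
fractal measures, \emph{Ann. of Math.} 175 (2012), 1001--1059.
\bibitem{Hu} S. Huang, An improvement to Zaremba's conjecture,
\emph{Geom. Funct. Anal.} 25 (2015), 860--914.
\bibitem{Je} O. Jenkinson, On the density of Hausdorff dimensions of bounded type
continued fraction sets: the Texan conjecture, \emph{Stoch. Dyn.} 4 (2004),
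63--76.
\bibitem{Ka} I. D. Kan, A strengthening of a theorem of Bourgain--Kontorovich V,
arXiv:1604.04884.
\bibitem{KS} T. Keleti, P. Shmerkin, New bounds on the dimensions of planar
distance sets, \emph{Geom. Funct. Anal.} 29 (2019), 1886--1948.
\bibitem{La} S. P. Lalley, Renewal theorems in symbolic dynamics, with
applications to geodesic flows, noneuclidean tessellations and their fractal
limits, \emph{Acta Math.} 163 (1989), 1--55.
\bibitem{MOW} M. Magee, H. Oh, D. Winter, Uniform congruence counting for Schottky
semigroups in $SL_2(\mathbb Z)$, \emph{J. Reine Angew. Math.} 753 (2019),
89--135.
\bibitem{MU} R. D. Mauldin, M. Urba\'nski, Dimensions and measures in infinite
iterated function systems, \emph{Proc. London Math. Soc.} 73 (1996), 105--154.
\bibitem{MS} N. G. Moshchevitin, I. D. Shkredov, On a modular form of Zaremba's
conjecture, arXiv:1911.07487.
\bibitem{RW} K. Ren, H. Wang, Furstenberg sets estimate in the plane,
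arXiv:2308.08819.
\bibitem{Sh} I. D. Shkredov, On some results of Korobov and Larcher and Zaremba's
conjecture, arXiv:2603.14116.
\bibitem{Za} S. K. Zaremba, La m\'ethode des ``bons treillis'' pour le calcul des
int\'egrales multiples, in: \emph{Applications of Number Theory to Numerical
Analysis}, Academic Press, 1972, 39--119.
\bibitem{Zh} X. Zhang, Expansion in $SL_2(\mathbb Z/q\mathbb Z)$ and Zaremba's
conjecture, arXiv:2605.02518.
\end{thebibliography}
\end{document}
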